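\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{observation*}{Observation}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\poly}{poly}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rHC}{\mathrm{HC}}

\begin{document}

\title{Polychromatic numbers of complete graphs by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a family $\sH$ of subgraphs of $K_n$, an edge-coloring of $K_n$ is $\sH$-polychromatic when no member of $\sH$ misses a color. Axenovich, Goldwasser, Hansen, Lidick\'y, Martin, Offner, Talbot and Young showed that the largest possible number of colors is $\floor{\log_2 n}$ for $1$-factors, and $\log_2 n+O(1)$ for $2$-factors and for Hamiltonian cycles. We give a short self-contained proof that replaces their recoloring argument by one weighted count of edges. The same count gives the exact values in the last two cases, which are due to Goldwasser and Hansen.
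\end{abstract}

\section{Introduction}

Let $\sH$ be a family of subgraphs of a graph $G$. A coloring of the edges of $G$ is \emph{$\sH$-polychromatic} if each color that is used appears in every member of $\sH$. We write $\poly_\sH(G)$ for the greatest number of colors that such a coloring can have.

\subsection{Background}

Alon, Krech and Szab\'o~\cite{AKS} and Offner~\cite{O} studied this parameter for subcubes of a hypercube. Axenovich \emph{et al.}~\cite{A} took $G=K_n$ and let $\sH$ consist of its $1$-factors, its $2$-factors or its Hamiltonian cycles. They found the exact value in the first case, and the value up to an additive constant in the other two. Goldwasser and Hansen~\cite{GH} removed the constant, and also treated subgraphs that omit a prescribed number of vertices.

In both papers the upper bounds rest on a structural reduction. An optimal coloring is modified until, in a suitable vertex order, the color of an edge depends only on its first endpoint, apart from one or two exceptional edges. For cycles and $2$-factors this takes a long analysis of the vertices of largest monochromatic degree.

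We make no such reduction. We use instead the classical fact that a graph with no spanning subgraph of the given kind has many vertices of low degree. For Hamiltonian cycles this is P\'osa's theorem~\cite{P}. Conditions of the same type were found for $1$-factors by Las Vergnas~\cite{LV} (see also Bondy and Chv\'atal~\cite{BC}), and for $2$-factors by Bauer \emph{et al.}~\cite{B}. We need only weak forms of these results, and we prove them here.

\subsection{Main Results}

We denote the families of $1$-factors, $2$-factors and Hamiltonian cycles of $K_n$ by $\rF_1$, $\rF_2$ and $\rHC$.

\begin{theorem}[\cite{A}]\label{thm:one}
For every even $n\ge2$, $\poly_{\rF_1}(K_n)=\floor{\log_2 n}$.
\end{theorem}

\begin{theorem}[\cite{A,GH}]\label{thm:two}
For every $n\ge4$,
\[
\floor{\log_2 2(n+1)}\le\poly_{\rF_2}(K_n)\le\poly_{\rHC}(K_n)=\floor{\log_2\frac{8(n-1)}{3}}\le\floor{\log_2 n}+2.
\]
\end{theorem}

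For $n=3$ both polychromatic numbers equal $3$. So these statements contain the two main theorems of~\cite{A}, with additive constant $2$ where~\cite{A} proves $4$. One further lemma, not needed for Theorems~\ref{thm:one} and~\ref{thm:two}, gives the remaining exact value.

\begin{theorem}[\cite{GH}]\label{thm:three}
For every $n\ge3$, $\poly_{\rF_2}(K_n)=\floor{\log_2 2(n+1)}$.
\end{theorem}

What is new is the proof of the upper bounds. Each color $i$ has a set $S_i$ of at most about $n/2$ vertices, each of which meets at most about $|S_i|$ edges of other colors. These sets are disjoint, and an edge between $S_i$ and $S_j$ cannot have both color $i$ and color $j$. Counting such edges shows that the sizes of the sets grow at least as fast as the powers of two.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:con} recalls the colorings from~\cite{A} that give the lower bounds. The three theorems are proved in Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:three}.

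\section{Definitions}\label{sec:def}

Suppose the edges of $K_n$ are colored with the colors $[k]=\{1,\dots,k\}$. Let $G_i$ be the spanning subgraph formed by the edges that do \emph{not} have color $i$, and let $d_i(x)$ be the degree of $x$ in $G_i$. The coloring is $\sH$-polychromatic exactly when no $G_i$ contains a member of $\sH$. For $i\ne j$ every edge lies in $G_i$ or in $G_j$, so every vertex $x$ satisfies
\begin{equation}\label{eq:sum}
d_i(x)+d_j(x)\ge n-1.
\end{equation}

Lemmas~\ref{lem:match}, \ref{lem:posa} and~\ref{lem:factor} find vertices of low degree in an $n$-vertex graph $G$ that contains no member of $\sH$. Their proofs begin with the same \emph{standard setup}. Adding edges cannot lower a degree, so we may assume that $G$ is edge-maximal with no member of $\sH$. Then $G$ is not complete. Among the vertices that have a non-neighbor, let $v$ have the largest degree. Let $Z\subseteq V(G)\setminus\{v\}$ be the set of its non-neighbors, and put $z=|Z|\ge1$. By the choice of $v$,
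\begin{equation}\label{eq:max}
\deg u\le n-1-z\qquad\text{for all }u\in Z\cup\{v\}.
\end{equation}
For each $u\in Z$, the graph $G+uv$ contains a member of $\sH$, and that member uses $uv$.

\section{Constructions of Polychromatic Colorings}\label{sec:con}

All three colorings in this section come from~\cite{A}. Partition the vertices into blocks $M_1,\dots,M_k$, and color each edge with the least index of a block that it meets. Put $L_t=M_1\cup\dots\cup M_{t-1}$.

\begin{observation*}
If a $1$-factor or $2$-factor $H$ misses color $t$, then $|M_t|\le|L_t|$. If equality holds, then no edge of $H$ leaves $L_t\cup M_t$.
\end{observation*}

Indeed, $H$ is regular, and each of its edges that meets $M_t$ has its other end in $L_t$.

\subsection{The Coloring for $1$-factors}

Let $k=\floor{\log_2 n}$. Take $|M_t|=2^{t-1}$ for $t<k$, and put the remaining vertices in $M_k$. Then $|M_t|>2^{t-1}-1=|L_t|$ for every $t\in[k]$, so no $1$-factor misses a color.

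\subsection{The Coloring for $2$-factors}\label{sec:con2}

Let $k=\floor{\log_2 2(n+1)}\ge3$, so that $n\ge2^{k-1}-1$. For $t<k$, take $|M_t|=1$ if $t\le3$ and $|M_t|=2^{t-2}$ otherwise, and put the remaining vertices in $M_k$. Choose $v_i\in M_i$ for $i=1,2,3$, and change the color of $v_1v_3$ to $3$. Now $d_i(v_i)=1$ for $i\le3$, so every $2$-factor contains the colors $1,2,3$. For $4\le t\le k$ the Observation still applies, and $|M_t|>2^{t-2}-1=|L_t|$. Thus no $2$-factor misses a color.

\subsection{The Coloring for Hamiltonian Cycles}

Let $n\ge4$ and $k=\floor{\log_2\frac{8(n-1)}{3}}\ge3$, so that $n>3\cdot2^{k-3}$. Repeat the construction of Section~\ref{sec:con2} with $|M_t|=3\cdot2^{t-4}$ for $4\le t<k$. The colors $1,2,3$ are handled as before. For $4\le t<k$ we have $|M_t|=|L_t|$, and every Hamiltonian cycle has an edge leaving $L_t\cup M_t$. If $k\ge4$, then $|M_k|>3\cdot2^{k-4}=|L_k|$. Thus no Hamiltonian cycle misses a color.

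\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

Lemma~\ref{lem:count} is the count on which all three upper bounds rest. It is similar in spirit to the easy direction of Landau's condition on the scores of a tournament~\cite{L}. Lemma~\ref{lem:match}, a weak form of the condition in~\cite{BC,LV}, supplies the sets to which we apply it.

\begin{lem}\label{lem:count}
Color the edges of $K_n$ with the colors $[k]$. Let $S_1,\dots,S_k$ be disjoint nonempty vertex sets of sizes $s_1\le\dots\le s_k$, and let $a_i$ be the average of $d_i$ over $S_i$. Then for every $m\in[k]$,
\begin{equation}\label{eq:count}
s_m\ge\sum_{i=1}^{m}(s_i-a_i)+\sum_{i=1}^{m-1}(m-1-i)s_i.
\end{equation}
\end{lem}

\begin{proof}
Let $i<j\le m$. An edge between $S_i$ and $S_j$ lies in $G_i$ or in $G_j$, so it contributes $1/s_i$ to $a_i$ or $1/s_j$ to $a_j$. Either amount is at least $1/s_j$, so these $s_is_j$ edges together contribute at least $s_i$. Summing over all pairs $i<j\le m$ gives
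\[
\sum_{i=1}^m a_i\ge\sum_{i=1}^{m-1}(m-i)s_i,
\]
which rearranges to~\eqref{eq:count}.
\end{proof}

Inequalities of this form are solved by induction on $m$. For any numbers $c,t_1,\dots,t_r$,
\begin{equation}\label{eq:double}
t_m\ge cm+\sum_{i=1}^{m-1}(m-1-i)t_i\ \text{ for all }m\in[r]
\quad\Longrightarrow\quad
t_m\ge c\,2^{m-1}\ \text{ for all }m\in[r],
\end{equation}
because the coefficients $m-1-i$ are nonnegative and $\sum_{i=1}^{m-1}(m-1-i)2^{i-1}=2^{m-1}-m$.

\begin{lem}\label{lem:match}
If $n$ is even and an $n$-vertex graph $G$ has no $1$-factor, then for some $s$ with $1\le s\le n/2$ it has $s$ vertices of degree at most $s-1$.
\end{lem}

\begin{proof}
Use the standard setup. If $z>n/2$, then by~\eqref{eq:max} any $n/2$ vertices of $Z$ will do. Otherwise let $u\in Z$, and take a $1$-factor of $G+uv$. If $y$ is a neighbor of $u$ in $G$ and $y'$ is its partner in this $1$-factor, then $y'\in Z\setminus\{u\}$. For if $vy'$ were an edge, replacing $uv,yy'$ by $uy,vy'$ would give a $1$-factor of $G$. Hence $\deg u\le z-1$ for all $u\in Z$, and we take $s=z$.
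\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The lower bound is in Section~\ref{sec:con}. Consider any $\rF_1$-polychromatic coloring with $k$ colors. Lemma~\ref{lem:match}, applied to $G_i$, gives a nonempty set $S_i$ of size $s_i\le n/2$ on which $d_i\le s_i-1$. These sets are disjoint by~\eqref{eq:sum}. Number the colors so that $s_1\le\dots\le s_k$. As $s_i-a_i\ge1$, inequality~\eqref{eq:count} lets us apply~\eqref{eq:double} with $c=1$ and $t_m=s_m$. Therefore $n\ge2s_k\ge2^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We repeat the argument with P\'osa's theorem in place of Lemma~\ref{lem:match}. The only additional point is that disjointness needs a check when $n$ is odd.

A nonempty set $P$ of vertices in an $n$-vertex graph is a \emph{P\'osa set} if it is of one of two kinds:
\begin{itemize}
\item \emph{small}: $|P|<(n-1)/2$, and all vertices of $P$ have degree at most $|P|$;
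\item \emph{large}: $|P|=(n+1)/2$, and all vertices of $P$ have degree at most $(n-1)/2$.
\end{itemize}

\begin{lem}[P\'osa~\cite{P}]\label{lem:posa}
Every non-Hamiltonian graph $G$ on $n\ge3$ vertices has a P\'osa set.
\end{lem}

\begin{proof}
We give the usual proof, starting from the standard setup. If $z\ge(n-1)/2$, then by~\eqref{eq:max} more than $n/2$ vertices have degree less than $n/2$. For odd $n$, any $(n+1)/2$ of them form a large set. For even $n$, any $n/2-1$ of them form a small set.

Otherwise let $u\in Z$, and take a Hamiltonian path $x_1\dots x_n$ of $G$ from $u$ to $v$. If $ux_j$ is an edge, then $x_{j-1}\in Z$, or else $x_1\dots x_{j-1}x_n\dots x_jx_1$ would be a Hamiltonian cycle. Hence $\deg u\le z$ for all $u\in Z$, and $Z$ is a small set.
\end{proof}

\begin{lem}\label{lem:disjoint}
Color the edges of $K_n$ with $k\ge4$ colors, and let $P_i$ be a P\'osa set of $G_i$ for each $i\in[k]$. Then $P_1,\dots,P_k$ are pairwise disjoint.
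\end{lem}

\begin{proof}
By~\eqref{eq:sum}, a vertex can lie in both $P_i$ and $P_j$ only if both sets are large, half of its edges have color $i$, and the other half have color $j$. In particular, no vertex lies in three of the sets. Four large sets would have total size greater than $2n$, so some $P_\ell$ is small.

Suppose that $I=P_i\cap P_j$ is nonempty for some $i\ne j$. The small set $P_\ell$ avoids the large sets $P_i$ and $P_j$, so $|P_\ell|\le n-|P_i\cup P_j|=|I|-1$. But every edge from a vertex $y\in P_\ell$ to $I$ has color $i$ or $j$. So $d_\ell(y)\ge|I|>|P_\ell|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The lower bounds are in Section~\ref{sec:con}. Hamiltonian cycles are $2$-factors, which gives $\poly_{\rF_2}(K_n)\le\poly_{\rHC}(K_n)$, and the last inequality holds because $8(n-1)/3<4n$. It remains to show that an $\rHC$-polychromatic coloring with $k$ colors has $n\ge3\cdot2^{k-3}+1$. Since $n\ge4$, we may assume $k\ge4$.

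Choose a P\'osa set of each $G_i$, and delete one vertex from it if it is large. By Lemma~\ref{lem:disjoint}, this gives disjoint nonempty sets $S_i$, of sizes $s_i\le(n-1)/2$, with $d_i\le s_i$ on $S_i$. Number the colors so that $s_1\le\dots\le s_k$, and put $t_m=s_{m+3}$. Apply~\eqref{eq:count} with $m+3$ in place of $m$. In its second sum, the positive integers $s_1,s_2,s_3$ have coefficients $m+1$, $m$, $m-1$. Hence for all $m\in[k-3]$,
\begin{equation}\label{eq:shift}
t_m\ge\sum_{i=1}^{m+3}(s_i-a_i)+3m+\sum_{i=1}^{m-1}(m-1-i)t_i.
\end{equation}
The first sum is nonnegative, so~\eqref{eq:double} applies with $c=3$. Thus $s_k=t_{k-3}\ge3\cdot2^{k-4}$, and $n\ge2s_k+1\ge3\cdot2^{k-3}+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

For $2$-factors we can raise $c$ from $3$ to $4$, because a P\'osa set can then be improved slightly. The next lemma is of the same type as~\cite[Theorem~3.1]{B}. The partition into a path and cycles, and the absorption of a cycle into the path, are also used there.

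\begin{lem}\label{lem:factor}
Let $G$ be a graph on $n\ge3$ vertices with no $2$-factor. Then $G$ has a P\'osa set $P$ and a vertex set $S\supseteq P$ with $|S\setminus P|\le1$ and $|S|\le(n+1)/2$, such that all vertices of $S$ have degree at most $|S|$ and at most one has degree exactly $|S|$.
\end{lem}

\begin{proof}
Use the standard setup. If $z\ge(n-1)/2$, let $S$ consist of $\lceil n/2\rceil$ vertices of $Z\cup\{v\}$. By~\eqref{eq:max} their degrees are less than $|S|$. Take $P=S$ if $n$ is odd, and delete one vertex from $S$ to get $P$ if $n$ is even.

Now assume $z<(n-1)/2$. For each $u\in Z$, a $2$-factor of $G+uv$ gives a partition of $V(G)$ into cycles and a path $x_1\dots x_r$ from $u$ to $v$. Given any such partition, orient the cycles, direct the path towards $v$, and write $y^-$ and $y^+$ for the predecessor and successor of $y$. If $uy$ is an edge, then $y^-\in Z$, since otherwise replacing $y^-y$ by $uy$ and $vy^-$ would give a $2$-factor. Hence $\deg u\le z$, and $P=Z$ is a small P\'osa set. Moreover,
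\begin{equation}\label{eq:tight}
\text{if $\deg u=z$, then $u$ is adjacent to $x^+$ for every $x\in Z$.}
\end{equation}

If at most one vertex of $Z$ has degree $z$, take $S=Z$. Otherwise let $u$ and $u'$ be two such vertices, and take a partition whose path starts at $u$. By~\eqref{eq:tight}, $u$ is adjacent to the successor $y$ of $u'$. If $u'$ is on the path, then $y=x_j$ with $j\ge3$. If $u'$ is on a cycle, replace $u'y$ by $yu$. The new path runs from $u'$ to $v$, and the neighbor $y$ of $u'$ is in position at least $3$ on it. So, after exchanging $u$ and $u'$ if necessary, we may assume that $u$ has a neighbor $x_j$ with $j\ge3$.

Choose $j$ as large as possible. Then $j<r$, and $x_1\dots x_jx_1$ is a cycle. Put $w=x_{j+1}$. We have $w\notin Z$, since otherwise~\eqref{eq:tight} would make $x_{j+2}$ a neighbor of $u$. If $r-j\ge3$, then $x_{j+1}\dots x_rx_{j+1}$ is a cycle as well, and $G$ has a $2$-factor. So $w=v$ or $w=x_{r-1}$, and the cycles we have found form a $2$-factor of $G-\{v,w\}$. Orient it. For each neighbor $y\ne v$ of $w$, the predecessor of $y$ lies in $Z$, or else we could insert $v$ and $w$ (only $v$, if $w=v$) just before $y$ and obtain a $2$-factor of $G$. Hence $\deg w\le z+1$, and we take $S=Z\cup\{w\}$.
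\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Section~\ref{sec:con}, it suffices to show that an $\rF_2$-polychromatic coloring with $k$ colors has $n\ge2^{k-1}-1$. This is trivial for $k\le3$ and follows from Theorem~\ref{thm:two} for $k=4$, so let $k\ge5$. Apply Lemma~\ref{lem:factor} to each $G_i$ to get sets $P_i\subseteq S_i$. Then $d_i\le|P_i|$ on $P_i$ and $d_i\le|P_i|+1$ on $S_i$.

We check that the sets $S_i$ are disjoint. The sets $P_i$ are disjoint and nonempty by Lemma~\ref{lem:disjoint}, so $|P_i|+|P_j|\le n-3$ for $i\ne j$. By~\eqref{eq:sum}, $S_i\cap P_j$ is therefore empty. Consequently a vertex $x\in S_i\cap S_j$ would lie in none of $P_1,\dots,P_k$. That would give $|P_i|+|P_j|\le n-4$ and $d_i(x)+d_j(x)\le n-2$, contrary to~\eqref{eq:sum}.

Number the colors so that the sizes $s_i=|S_i|$ are nondecreasing, and put $t_m=s_{m+3}$. Then~\eqref{eq:shift} holds, now with $s_i-a_i\ge1-1/s_i\ge0$. As before, this gives $t_i\ge3\cdot2^{i-1}$. So the first sum in~\eqref{eq:shift} is at least $m-\sum_{i=1}^m1/t_i>m-2/3$. All other terms of~\eqref{eq:shift} are integers, so we may replace that sum by $m$. Now~\eqref{eq:double} with $c=4$ gives $s_k\ge2^{k-2}$, and $n\ge2s_k-1\ge2^{k-1}-1$.
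\end{proof}

\section{Closing Remarks}

The proof of Theorem~\ref{thm:one} also gives the sharp upper bound of~\cite{GH} for matchings that cover $n-q$ vertices, where $n-q$ is positive and even. Adding $q$ vertices of full degree to $G_i$ produces a graph with no $1$-factor. Lemma~\ref{lem:match} then yields $s_i\le(n+q)/2$ original vertices on which $d_i\le s_i-q-1$. These sets are disjoint by~\eqref{eq:sum}, and~\eqref{eq:double} with $c=q+1$ gives $n+q\ge(q+1)2^k$. We have not treated the results of~\cite{GH} on cycles and $2$-regular subgraphs that omit vertices.

\end{document}
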